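\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{techtheorem*}{Technical Theorem}
\newtheorem*{fibtheorem*}{Fibration Theorem}
\newtheorem*{rattheorem*}{Rationality Theorem}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\mumu}{{\boldsymbol{\mu}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Dih}{\mathfrak{D}}
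\newcommand{\Kl}{\operatorname{PSL}_2(\FF_7)}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title{Subgroups of the space Cremona group with non-abelian socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the finite subgroups of $\Cr_3(\CC)$ that have a non-abelian minimal normal subgroup. This extends the classification of simple and almost simple subgroups. In particular, for a finite group $\Theta$, the product $\Alt_5\times\Theta$ embeds into $\Cr_3(\CC)$ if and only if $\Theta$ embeds into $\Cr_2(\CC)$. Also, exactly $19$ non-trivial finite groups with trivial solvable radical embed into $\Cr_3(\CC)$.
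\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite almost simple subgroups of $\Cr_3(\CC)=\Bir(\PP^3)$ are known. Prokhorov found the simple ones, and Fuentes found the others.

\begin{theorem*}[\cite{P12,Fuentes}]
A finite almost simple group embeds into $\Cr_3(\CC)$ if and only if it is one of
$$\Alt_5,\ \Sg_5,\ \Kl,\ \PGL_2(\FF_7),\ \Alt_6,\ \Sg_6,\ \PGL_2(\FF_9),\ \Alt_7,\ \SL_2(\FF_8),\ \mathrm{PSp}_4(\FF_3).$$
\end{theorem*}

A finite group is almost simple when it has a minimal normal subgroup that is non-abelian, is simple, and has trivial centralizer. We keep only the first of these three conditions. Infinite series then appear, and we need one definition to describe them.

\begin{definition*}
A normal subgroup $B$ of a finite group $\Theta$ is \emph{M\"obius} if there is an embedding $B\subset\PGL_2(\CC)$ such that every automorphism of $B$ induced by $\Theta$ is induced by an element of $\PGL_2(\CC)$.
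\end{definition*}

Explicitly, $B$ is M\"obius in three cases: $B$ is $\mumu_n$ or $\Dih_n$, and $\Theta$ acts on $\mumu_n$ by $\pm1$; or $B$ is $\mumu_2^2$, $\Alt_4$ or $\Sg_4$; or $B\simeq\Alt_5$, and $\Theta$ acts on it by inner automorphisms.

\begin{maintheorem*}
Let $G$ be a finite group that has a non-abelian minimal normal subgroup. Then $G$ embeds into $\Cr_3(\CC)$ if and only if it is isomorphic to one of the following groups:
\begin{enumerate}
\item $\Alt_5\times\Theta$, where $\Theta$ is a finite subgroup of $\Cr_2(\CC)$;
\item $\Kl\times B$ or $\Alt_6\times B$, where $B$ is a finite subgroup of $\PGL_2(\CC)$;
\item the fiber product $\Phi\times_{\mumu_2}\Theta$ of two surjections onto $\mumu_2$, where $\Phi$ is $\Sg_5$, $\Alt_5\wr\mumu_2$ or $\Kl\times\mumu_2$, and the kernel of $\Theta\to\mumu_2$ is M\"obius;
\item $\Alt_5\wr\mumu_3$ or $\Alt_5\wr\Sg_3$;
\item $\Sg_6$, $\PGL_2(\FF_7)$, $\PGL_2(\FF_9)$, $\Alt_7$, $\SL_2(\FF_8)$ or $\mathrm{PSp}_4(\FF_3)$.
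\end{enumerate}
\end{maintheorem*}

The list of non-solvable subgroups of $\Cr_2(\CC)$ in \cite{DI,Tsygankov} now gives the following.

\begin{corollary*}
Exactly $19$ non-trivial finite groups with trivial solvable radical embed into $\Cr_3(\CC)$. They are the ten almost simple groups above, the three groups $\Alt_5\wr\mumu_2$, $\Alt_5\wr\mumu_3$, $\Alt_5\wr\Sg_3$, and the products of $\Alt_5$ with $\Alt_5$, $\Sg_5$, $\Kl$, $\Alt_6$, $\Alt_5^2$ and $\Alt_5\wr\mumu_2$.
\end{corollary*}

We use the theorem of Prokhorov and Fuentes and do not reprove it. We do not classify conjugacy classes. Non-solvable groups whose minimal normal subgroups are all abelian, such as the covering groups studied in \cite{BCDP}, are not treated here.

The groups in (1), (2) and (4) act on products of rational varieties. Here is a construction for~(3).

\begin{example*}
Let $B$ be the kernel of $\Theta\to\mumu_2$. Choose $\theta\in\Theta\setminus B$, and choose $n\in\PGL_2(\CC)$ of finite order that acts on $B$ as $\theta$ does. Put $b=\theta^2$. Then $z=b^{-1}n^2$ commutes with $B$ and with $n$, and it has finite order $k$. Let $\xi$ be a primitive $2k$-th root of unity. Let $B$ act on the first factor of $\PP^1\times\PP^1_s$, and put $\tilde\theta=(n,\xi)$ and $\tilde z=(z,\xi^2)$. Since $\tilde\theta^2=b\tilde z$, the group $\Theta$ acts faithfully on the rational surface $Y=(\PP^1\times\PP^1)/\langle\tilde z\rangle$. The function $s^k$ gives a $\PP^1$-fibration $Y\to\PP^1$, and $\Theta$ acts on this function by its sign character.

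Now take a rational surface $S$ with a faithful action of $\Phi$, and a non-zero rational function on $S$ on which $\Phi$ acts by its sign character. Then $\Phi\times_{\mumu_2}\Theta$ acts faithfully on $S\times_{\PP^1}Y$. This threefold is birational to $S\times\PP^1$ by Tsen's theorem.
\end{example*}

We now explain the converse. Let $A$ be a normal subgroup of a finite group $G$ that is isomorphic to $\Alt_5$, $\Kl$ or $\Alt_6$, and let $C$ be its centralizer. We call $G$ \emph{inner} if $G=A\times C$, and \emph{outer} otherwise. The following table defines the \emph{type} of $G$, and says when $G$ is \emph{standard}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
type & $A$ & $G$ & $G$ is standard if\\ \hline
(a) & $\Alt_5$ & inner & $C$ embeds into $\Cr_2(\CC)$\\
(b) & $\Alt_5$ & outer & $C$ is M\"obius in $G$\\
(c) & $\Kl$ & inner & $C$ has a M\"obius subgroup of index at most $2$\\
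(d) & $\Alt_6$ & inner & $C$ embeds into $\PGL_2(\CC)$\\
(e) & $\Kl$ or $\Alt_6$ & outer & $C=1$
\end{tabular}
\end{center}

Some non-standard groups do act on rationally connected threefolds.

\begin{example*}[Exceptional threefolds]
Let $f_4$ and $f_6$ be the ternary invariants of $\Kl$ of degrees $4$ and $6$, and let $S_K$ be the del Pezzo surface $w^2=f_4$. For $n\in\{5,6\}$, let $\sigma_d$ be the restriction of $x_1^d+\dots+x_n^d$ to the hyperplane $\sum x_i=0$. We call the following threefolds \emph{exceptional}:
\begin{enumerate}[(E1)]
\item $(S_K\times\Gamma)/\mumu_2$, where $\Gamma$ is a double cover of $\PP^1$ of positive genus, and $\mumu_2$ acts by both covering involutions;
\item a smooth quartic $f_4+g_4(u,v)=0$ in $\PP^4$;
\item $u^3+v^3=f_6$ in $\PP(1,1,1,2,2)$;
\item $\sigma_2=\sigma_3+u^3+v^3=0$ in $\PP^5$, with $n=5$;
\item $\sigma_2=w^2-u^4-\sigma_4=0$ in $\PP(1^5,2)$, with $n=5$;
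\item $\sigma_2=\sigma_3+u^3=0$ in $\PP^5$, with $n=6$;
\item $\sigma_2+u^2=\sigma_3=0$ in $\PP^5$, with $n=6$;
\item $\sigma_2=w^2-\sigma_4=0$ in $\PP(1^5,2)$, with $n=6$.
\end{enumerate}
For instance, $\Sg_5\times\mumu_3^2$ acts on (E4), and $\Sg_6\times\mumu_3$ acts on (E6).
\end{example*}

\begin{techtheorem*}
Suppose that a non-standard group $G$ acts faithfully on a rationally connected threefold $X$. Then $G$ is not of type \textup{(a)}, and $X$ is birational to an exceptional threefold.
\end{techtheorem*}

\begin{rattheorem*}
All exceptional threefolds are irrational.
\end{rattheorem*}

The first assertion of the Technical Theorem can be restated as follows.

\begin{corollary*}[Rationally connected threefolds]
Let $\Theta$ be a finite group. Then $\Alt_5\times\Theta$ acts faithfully on a rationally connected threefold if and only if $\Theta$ embeds into $\Cr_2(\CC)$.
\end{corollary*}

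\begin{proof}[Proof of the Main Theorem]
Let $G\subset\Cr_3(\CC)$ have a minimal normal subgroup $A^k$ with $A$ simple and non-abelian.

Suppose first that $k=1$, and let $C$ be the centralizer of $A$. If $A$ is $\Alt_5$, $\Kl$ or $\Alt_6$, then $G$ is standard by the two theorems above. So $G$ is in the list; in type (e) this is \cite{Fuentes}. For the other three simple groups it is enough, by \cite{Fuentes}, to show that $C=1$. For $\mathrm{PSp}_4(\FF_3)$ this follows from type (e), because this group contains $\Sg_6$. The actions of $\Alt_7$ and $\SL_2(\FF_8)$ are conjugate to actions on $\PP^3$ and on a Fano threefold in $\PP^8$. Both come from irreducible representations, and all equivariant birational selfmaps of these threefolds are biregular \cite[Part~1]{CPP}. Hence $C=1$ by Schur's lemma.

Now let $k\geqslant2$. Let $G_1$ and $C_1$ be the normalizer and the centralizer of the first factor. Since $C_1\supset A^{k-1}$, the case $k=1$ shows that $A\simeq\Alt_5$ and that $G_1$ is standard. If $G_1$ were of type (b), then $k=2$, and $G_1$ would act on the second factor by inner automorphisms. This is impossible, since the two factors are conjugate. So $G_1$ is of type (a), and the image of $G$ in $\Aut(A^k)$ is $\Alt_5\wr\Pi$ for a transitive subgroup $\Pi\subset\Sg_k$.

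If $k\geqslant3$, then $C_1\subset\Alt_5\wr\mumu_2$ by \cite{DI,Tsygankov}, which gives (4). If $k=2$, then $G=(\Alt_5\wr\mumu_2)\times_{\mumu_2}\Theta$ with $\Theta=G/A^2$. The twisted diagonal subgroup $\Sg_5\subset\Alt_5\wr\mumu_2$ gives a subgroup $\Sg_5\times_{\mumu_2}\Theta$ of $G$. It is standard of type (b), which gives (3).
\end{proof}

We follow the general strategy of \cite{P12,CPP,Fuentes}, but here the centralizer is an arbitrary finite group. We control it through its weights on $H^0(-K_X)$, the Miyaoka--Yau inequality, and the surfaces fixed by involutions of $A$. Section~\ref{section:geometry} deals with fibrations and prepares these tools. Sections~\ref{section:Gorenstein} and~\ref{section:non-Gorenstein} prove the Technical Theorem. Section~\ref{section:rationality}, which is independent of the others, proves the Rationality Theorem.

\medskip
\noindent\textbf{Notations.}
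\begin{itemize}
\item $\mumu_n$ is the cyclic group of order $n$, and $\Dih_n$ is the dihedral group of order $2n$.
\item Irreducible representations are denoted by their dimensions. They are $\rep1,\rep3,\rep3',\rep4,\rep5$ for $\Alt_5$; $\rep1,\rep3,\rep3',\rep6,\rep7,\rep8$ for $\Kl$; and $\rep1,\rep5,\rep5',\rep8,\rep8',\rep9,\rep{10}$ for $\Alt_6$.
\item The \emph{constituents} of a linear or projective representation of $G$ are its irreducible summands under $A$ or its Schur cover, counted with multiplicity.
\item A $G\QQ$-Fano threefold is a terminal Fano threefold $X$ with $\operatorname{rk}\Cl(X)^G=1$. On it we write $H=-K_X$ and $V=H^0(X,\OOO_X(H))$, with the natural linear action of $G$.
\item A mobile linear system has positive dimension and no fixed components.
\end{itemize}

\section{Geometry of non-standard actions}\label{section:geometry}

\subsection{Groups and surfaces}

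We use the character tables and subgroups of the three groups $A$ freely. The group $A$ does not embed into $\GL_2(\CC)$. So, if it acts faithfully on a threefold, it acts faithfully on every invariant curve or surface that meets the smooth locus. An outer automorphism of $A$ preserves no isomorphism class of faithful actions on $\PP^1$ or $\PP^2$. In particular, $G$ is inner if it acts on $\PP^1$ or $\PP^2$ with $A$ acting non-trivially.

\begin{lemma}\label{lemma:groups}
\begin{enumerate}
\item If $C$ is M\"obius in $G$, then $G$ is standard or of type \textup{(e)}. The subgroup $C$ is always M\"obius if $|C|\leqslant4$, or if $C$ is $\mumu_6$, $\Sg_3$, $\Alt_4$ or $\Sg_4$.
\item If $G\subset\PGL(U)$ and $U$ has at most two constituents, then $C$ is M\"obius.
\item A finite group embeds into $\Cr_2(\CC)$ if it has a M\"obius subgroup of index $2$, or if it acts faithfully on a curve of genus one.
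\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear. In (2), the lifts of $C$ commute with the Schur cover of $A$, since the latter is perfect. If the two constituents are different, then $C\subset\CC^*$, and $G$ acts on it by $\pm1$. If $U=\rho\otimes M$ with $\dim M\leqslant2$, then $G$ acts on $\PP(M)$, with $C$ acting faithfully.

The first case of (3) is the surface $Y$ from the Introduction. In the second case the group lies in $(\Lambda/m\Lambda)\rtimes\mumu_n$ for a lattice $\Lambda$ of rank $2$, so it acts on the torus $\Lambda\otimes\CC^*$.
\end{proof}

\begin{lemma}\label{lemma:K3}
Let $A$ act faithfully on a smooth K3 surface $S$, and let $L$ be a nef and big line bundle on $S$.
\begin{enumerate}
\item One has $\operatorname{rk}\Pic(S)^A\leqslant2$.
\item A finite subgroup of $\Aut(S)$ that commutes with $A$ acts faithfully on $H^0(K_S)$. Its order has no prime divisors other than $2$ and $3$.
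\item Let $L$ be linearized for a symplectic automorphism $h\neq1$ of finite order. Then
$$\tr\big(h|H^0(L)\big)=\sum_{h(P)=P}\frac{\lambda_P}{|1-\zeta_P|^2},\qquad \sum_{h(P)=P}\frac{1}{|1-\zeta_P|^2}=2,$$
where $h$ acts on $L_P$ by $\lambda_P$, and on $T_{S,P}$ with eigenvalues $\zeta_P^{\pm1}$. In particular, this trace has absolute value at most $2$.
\item If $L$ is $A$-linearized and $\dim H^0(L)^A\geqslant2$, then $L^2\geqslant12$. If moreover $|L|$ is free, then $L^2\geqslant24$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $A$ is symplectic. By \cite{Mukai}, the lattice $H^2(S,\ZZ)^A$ has rank at most $4$, and a symplectic automorphism of finite order has order at most $8$. The invariant lattice contains an ample class and the transcendental lattice, so the latter has rank $2$ or $3$. This gives (1). It also gives (2), since $A$ has elements of order $2$ and of order $5$ or $7$. Assertion (3) is the holomorphic Lefschetz formula.

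For (4), let $R$ be a moving component of a general member of $|H^0(L)^A|$, and let $A_R$ be its stabilizer. The curve $R/A_R$ is irrational, because $S/A$ is not uniruled. If $R$ has geometric genus one, then $A_R$ acts by translations, so $R$ has at least $12$ conjugates. Each of them has $L$-degree at least $1$, and at least $2$ if $|L|$ is free. If the genus is larger, then $R^2\geqslant|A_R|/2$ by the Hurwitz formula. Summing over the conjugates gives $L^2\geqslant|A|/2\geqslant30$.
\end{proof}

\subsection{Fibrations}

\begin{fibtheorem*}
Let a non-standard group $G$ act faithfully on a rationally connected threefold $X$. Suppose that there is a dominant $G$-equivariant rational map from $X$ to a curve or a surface whose general fiber is rational. Then $G$ is of type \textup{(c)}, and $X$ is birational to a threefold \textup{(E1)}.
\end{fibtheorem*}

\begin{proof}
The smooth del Pezzo surfaces with a faithful action of $A$ are $\PP^2$, the surface $S_K$ for $\Kl$, and the quadric, the quintic and the Clebsch cubic for $\Alt_5$; see \cite{DI,Tsygankov}. These actions are rigid. Leave aside the action on only one factor of $\PP^1\times\PP^1$, which is never minimal for a group normalizing $A$. Then the normalizer of $A$ is $A$, or $\Sg_5$, or $A\times\mumu_2$. The last case occurs only for $S_K$ and for the diagonal action on $\PP^1\times\PP^1$.

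\emph{The base is $\PP^1$, and $A$ acts on it non-trivially.} Then $G=\Alt_5\times C$, and $C$ acts faithfully on a general fiber. So $G$ is standard.

\emph{The base is a surface $S$.} The kernel $B$ of the action on $S$ is M\"obius, because its actions on the general fibers are all isomorphic. If $A\subset B$, then $B=A\simeq\Alt_5$, the group $G$ is inner, and $C\subset\Cr_2(\CC)$. So $A$ acts faithfully on $S$, and we may assume that $S$ is a $G$-minimal conic bundle or del Pezzo surface.

If $S$ is a conic bundle, we reduce to the previous case. Indeed, either $A$ acts non-trivially on its base, or $A$ acts on its fibers. In the latter case the general fibers are canonically isomorphic, since $\Alt_5$ has trivial centralizer in $\PGL_2(\CC)$, and this gives another equivariant map $S\dashrightarrow\PP^1$. If $S$ is a del Pezzo surface, then $G$ is not of type (e). Either $C=B$, or $G$ is of type (a) or (c) and $[C:B]=2$. So $G$ is standard by Lemma~\ref{lemma:groups}.

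\emph{The base is $\PP^1$, and $A$ acts on it trivially.} By the relative equivariant Minimal Model Program and the previous case, we may assume that $X\to\PP^1$ is a $G$-del Pezzo fibration. Let $F$ be a general fiber. If $A$ has trivial centralizer in $\Aut(F)$, then $X$ is $G$-birational to $F\times\PP^1$ with a product action, and $G$ is standard.

Otherwise $G$ is of type (a) or (c). The $A$-isomorphisms from $F$ to the fibers form a double cover $\Gamma\to\PP^1$, possibly disconnected, and $X$ is birational to $(F\times\Gamma)/\mumu_2$. The group $C$ acts faithfully on $\Gamma$ and commutes with the covering involution. So it acts on the total space of the line bundle over $\PP^1$ that contains $\Gamma$, which excludes type (a). If $\Gamma$ is rational or disconnected, then $C\subset\PGL_2(\CC)\times\mumu_2$, and $G$ is standard. This leaves (E1).
\end{proof}

\subsection{Fano models}

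From here to the end of Section~\ref{section:non-Gorenstein}, we suppose that the Technical Theorem fails, and we seek a contradiction. Thus a non-standard group $G$ acts on a rationally connected threefold $X_0$, and either $G$ is of type (a), or $X_0$ is not birational to an exceptional threefold.

We may assume that all proper subgroups of $G$ containing $A$ are standard. In type (e) this implies that $C$ is cyclic. Indeed, take an element $\theta\in G/A$ of $2$-power order outside $C$. If $\theta^2\neq1$, then $G/A=\langle\theta\rangle$. Otherwise $\theta$ normalizes a subgroup of prime order in $C$, which then equals $C$.

A \emph{Fano model} is a $G\QQ$-Fano threefold that is $G$-birational to $X_0$. By the Fibration Theorem, every $G$-Mori fiber space that is $G$-birational to $X_0$ is a Fano model.

\begin{lemma}\label{lemma:invariant}
Let $X$ be a klt threefold that is $G$-birational to $X_0$. Then $X$ contains no $G$-fixed point, no $G$-invariant rational surface, and no $G$-invariant rational curve meeting its smooth locus. Moreover, $G$ normalizes no torus of dimension $1$ or $2$ in $\Aut(X)$.
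\end{lemma}

\begin{proof}
Such a point, surface or curve gives a $G$-invariant rational divisor on a smooth model. For a curve we blow it up. For a point we pull back a Koll\'ar component from the quotient by $G$; see \cite{LiXu}. Then $G$ acts faithfully on the total space of the normal bundle of this divisor. That threefold is rational, contrary to the Fibration and Rationality Theorems. The rational quotient by a torus contradicts the Fibration Theorem.
\end{proof}

\begin{lemma}\label{lemma:alpha}
Let $X$ be a Fano model. Then $(X,D)$ is log canonical for every effective $G$-invariant $\QQ$-divisor $D\equiv H$. Moreover,
\begin{equation}\label{eq:MY}
3H^3\leqslant8\Big(24-\sum\Big(r-\frac1r\Big)\Big),
\end{equation}
where $r$ runs through the indices of the points in the basket of $X$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section~2]{Fuentes}. Suppose that $(X,D)$ is not log canonical. Equivariant tie breaking and the Koll\'ar--Shokurov connectedness theorem give a $G$-invariant minimal log canonical center of a pair $(X,D')$ with $-(K_X+D')$ ample. By Kawamata's subadjunction this center is rational, contrary to Lemma~\ref{lemma:invariant}.

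Thus $\alpha_G(X)\geqslant1$, so $X$ is K-semistable by the equivariant form of Tian's criterion \cite{Zhuang}. A K-semistable klt Fano threefold satisfies $3H^3\leqslant8H\cdot c_2$; see \cite[Theorem~1.1]{HI}. Finally, $H\cdot c_2=24-\sum(r-1/r)$ by \cite{Reid}.
\end{proof}

\begin{lemma}\label{lemma:prime}
If $X$ is a Gorenstein Fano model, then $\Pic(X)=\ZZ H$.
\end{lemma}

\begin{proof}
Suppose that $\rho(X)>1$. By \cite[Theorems~1.2 and~6.5]{P13b}, the threefold $X$ is one of the following:
\begin{enumerate}[(i)]
\item $(\PP^1)^3$, a double cover of $(\PP^1)^3$, or a complete intersection in $(\PP^2)^3$;
\item a divisor in $(\PP^1)^4$;
\item a divisor in $\PP^2\times\PP^2$, or a double cover of a divisor of bidegree $(1,1)$ branched in bidegree $(2,2)$;
\item a complete intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$;
\item the blow-up of a quadric along a twisted quartic or two intersecting conics, with $\rho(X)=2$.
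\end{enumerate}
In (i)--(iv) the group $G$ permutes the factors transitively, and $A$ acts faithfully on each of them.

In (i) the group $G$ is inner, since an outer automorphism would pair off the three factors. Either $C\subset\Sg_3$, or $A\simeq\Alt_5$ and $C$ is a central extension of a subgroup of $\Sg_3$ by $\mumu_2$, which embeds into $\GL_2(\CC)$. In (ii) we have $A\simeq\Alt_5$ and $G/A\subset\Sg_4$. In (v) the conics cannot occur, as $A$ would fix them pointwise. So $A\simeq\Alt_5$ and $|C|\leqslant2$. In all these cases $G$ is standard.

In (iii) we have $|C|\leqslant4$, so $G$ is of type (e). Then the two actions of $A$ on $\PP^2$ are not isomorphic, so $C$ is generated by the covering involution. The two three-dimensional representations are dual, and their symmetric squares are irreducible. Hence the only invariant form of bidegree $(2,2)$ is the square of the form of bidegree $(1,1)$, and there is no invariant branch divisor.

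In (iv), let $N\subset U_1\otimes U_2$ be the net of equations. There are three cases.
\begin{itemize}
\item The $U_i$ are irreducible. Then $|C|\leqslant2$, so $G$ is of type (e) and $C$ swaps the factors. Hence an outer automorphism is realized on $\PP^3$, which forces $A\simeq\Alt_6$. So $A$ acts trivially on $N$, contrary to Schur's lemma.
\item The $U_i$ have a trivial constituent. Then $N$ has no invariants, so $X$ contains the unique $A$-fixed point of $\PP^3\times\PP^3$, contrary to Lemma~\ref{lemma:invariant}.
\item $A\simeq\Alt_5$, and all four constituents are two-dimensional. Either $N$ is irreducible, or the four constituents are isomorphic. In both cases $G$ is inner, and $C\subset\PGL_2(\CC)\wr\mumu_2\subset\Cr_2(\CC)$.
\end{itemize}

Thus $\rho(X)=1$. Suppose that $H$ is divisible. Then $X$ is $\PP^3$, a quadric, or a del Pezzo threefold of degree $d\leqslant5$, which is smooth if $d=5$; see \cite{P13a}.

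Let $X$ be $\PP^3$, a quadric or a cubic. If the ambient representation has at most two constituents, then $G$ is of type (e) by Lemma~\ref{lemma:groups}. Then the representation is irreducible, so $C=1$. Otherwise it is $\rep3+\rep1+\rep1$, the group $G$ is inner, and $C\subset\GL_2(\CC)$. Hence $A\simeq\Kl$, and there is no irreducible invariant quadric or cubic.

If $d=1$, the base point of $|\frac12H|$ is $G$-fixed. If $d=5$, then $\Aut(X)=\PGL_2(\CC)$, so $C=1$.

Let $d=2$, so that $X$ is a double cover of $\PP^3$ branched in a reduced invariant quartic. There is no such quartic for $\Alt_6$, or for two two-dimensional constituents. Since $\PGL_2(\FF_7)$ does not act on $\PP^3$, the group $G$ is not of type (e). In the irreducible case $|C|\leqslant2$. In the case $\rep3+\rep1$ the group $G$ is inner, and $C$ is abelian with a cyclic subgroup of index at most $2$. So $G$ is standard.

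Finally, $A$ cannot act faithfully on a terminal intersection of two quadrics $q_1=q_2=0$. Indeed, we may take $q_1$ non-degenerate, and both forms are invariant under the Schur cover of $A$. The eigenspaces of $q_1^{-1}q_2$ have dimension at most $2$, because the singularities are isolated. So all three constituents are two-dimensional, hence symplectic, and their sum carries no non-degenerate invariant quadratic form.
\end{proof}

The next lemma uses the method of Alexeev \cite{Alexeev}; compare \cite{CPP,Fuentes}. We recall from \cite[Lemma~1.22]{Alexeev} that if $\MM$ is mobile and $(X,\MM)$ is terminal, then $\MM$ has only isolated base points, at which $X$ and a general member are smooth.

\begin{lemma}\label{lemma:mobile}
Let $\MM\equiv aH$ be a $G$-invariant mobile linear system on a Fano model $X$. Then $a\geqslant1$. If $a=1$, then $(X,\MM)$ is canonical.
\end{lemma}

\begin{proof}
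Otherwise $K+\MM$ is not pseudoeffective on a resolution on which $\MM$ is free. The equivariant $(K+\MM)$-Minimal Model Program then gives a Fano model $X'$ such that $(X',\MM')$ is terminal and $-K_{X'}\equiv q\MM'$ with $q>1$. A general $M\in\MM'$ is a smooth del Pezzo surface in the smooth locus of $X'$. By Kawamata--Viehweg vanishing, $|-K_{X'}-M|$ restricts onto $|-K_M|$, so it has positive dimension. If $q<2$, let $\mathcal N$ be its mobile part. Then $K+2\mathcal N$ is not pseudoeffective, and we repeat the construction with the boundary $2\mathcal N$. So we may assume that $q\geqslant2$.

If $q=2$, then $K_{X'}+2M$ is trivial on $M$. It is effective by vanishing, so $-K_{X'}\sim2M$. If $q>2$, then $M$ is a plane or a quadric, and $(X',M)$ has $\Delta$-genus zero. So $X'$ is $\PP^3$, a quadric, or the Veronese cone \cite{Fujita}. Each case contradicts Lemma~\ref{lemma:prime} or Lemma~\ref{lemma:invariant}.
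\end{proof}

\subsection{The anticanonical linear system}

In the rest of this section, $X$ is a Fano model. The idea of studying the action on a dual complex, used in the next proof, appears in the work of Loginov \cite{Loginov}.

\begin{lemma}\label{lemma:members}
Let $U\subset V$ be a non-zero $G$-invariant subspace, and let $S\in|U|$ be general. Then $(X,S)$ is canonical, and $S$ is an irreducible K3 surface with Du Val singularities.
\end{lemma}

\begin{proof}
It is enough to prove that $(X,S)$ is plt. Indeed, $S$ is then normal and connected, with $K_S\sim0$ and $H^1(\OOO_S)=0$. For $\dim U\geqslant2$, the plt property follows from Lemma~\ref{lemma:mobile}.

So let $S$ be $G$-invariant, and suppose that $(X,S)$ is not plt. It is log canonical by Lemma~\ref{lemma:alpha}. Take an equivariant dlt modification $(Y,\Delta)$. Then $\Delta$ is reduced and connected, and $K_Y+\Delta\sim0$. The dual complex of $\Delta$ is a segment or a $2$-sphere; see \cite{KX}. In the first case $A$ would preserve an elliptic double curve, which is impossible.

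The kernel $K$ of the action on the sphere fixes a triple point and its three branches, so it is abelian. The group $G/K$ is conjugate to a subgroup of $\mathrm{O}_3(\mathbb R)$. Hence $G$ is of type (a), and every element of $C\setminus K$ acts as the antipodal map. Take $\Dih_5=\langle g,t\rangle\subset A$, with $g$ of order $5$ and $t$ of order $2$. The two fixed points of $g$ on the sphere are vertices, and $t$ swaps them. Let $\Delta_1$ be the component corresponding to one of them. It is preserved by the group $C'=K\cup t(C\setminus K)$, which is isomorphic to $C$.

The minimal resolution $\widetilde\Delta_1$ is a rational surface with an anticanonical cycle. The element $g$ preserves the logarithmic $2$-form and has no fixed points on the cycle. So its fixed points have eigenvalues $\zeta^{\pm1}$ or $\zeta^{\pm2}$, where $\zeta=e^{2\pi i/5}$. Let $n_1$ and $n_2$ be their numbers. The Lefschetz formula reads
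$$n_1|1-\zeta|^{-2}+n_2|1-\zeta^2|^{-2}=1,$$
so $n_1=n_2=1$. Thus $C'$ fixes a fixed point $Q$ of $g$.

The elements of $K$ commute with $g$ and preserve the $2$-form. The other elements of $C'$ invert $g$, and they change the sign of the form because they reverse the cycle. Hence $C'$ acts on the tangent plane at $Q$ through $\mathrm{O}_2(\CC)$. The normal bundle of $\Delta_1$ on a smooth model of $Y$ gives a $C'$-linearized line bundle on $\widetilde\Delta_1$, on which the pointwise stabilizer of $\Delta_1$ acts faithfully. Therefore $C\subset\mathrm{O}_2(\CC)\times\CC^*\subset\PGL_2(\CC)^2$, and $G$ is standard.
\end{proof}

\begin{lemma}\label{lemma:pencil}
If $\dim V^A=2$, then $C$ acts faithfully on $V^A$. If $\dim V^A\in\{1,2\}$, then $G$ is not of type \textup{(a)}.
\end{lemma}

\begin{proof}
Let $S=\{s=0\}$ be a general member of $|V^A|$. Its $2$-form is the residue of $1/s$. So, by Lemma~\ref{lemma:K3}(2), an element of $C$ that fixes $s$ acts trivially on $S$. If $\dim V^A=2$, this gives $C\subset\GL(V^A)\subset\Cr_2(\CC)$. If $\dim V^A=1$, the pointwise stabilizer of $S$ is a central cyclic subgroup of $C$ with cyclic quotient. So $C$ is abelian of rank at most $2$.
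\end{proof}

\begin{proposition}\label{proposition:map}
Suppose that $\dim V\geqslant3$. Then one of the following holds.
\begin{enumerate}[\upshape(I)]
\item The map given by $|V|$ is a fibration into curves of genus one over $\PP^2$ or over a smooth quadric surface in $\PP^3$.
\item The map given by $|V|$ is birational onto an anticanonically embedded Fano threefold $Z\subset\PP(V^\vee)$ with canonical Gorenstein singularities. Moreover, $Z$ is cut out by quadrics, and $\dim V\geqslant7$.
\end{enumerate}
In case \textup{(II)}, if $\deg Z\leqslant22$, then $\dim V^A\leqslant2$.
\end{proposition}

\begin{proof}
Let $Y$ be an equivariant terminal modification of the canonical pair $(X,|V|)$. Then $Y$ is Gorenstein, $H^0(-K_Y)=V$, and a general member of $|-K_Y|$ is a smooth K3 surface. On it $V$ cuts out a complete linear system without fixed curves, which is therefore free \cite{SD}. If $K_Y^3=0$, this system is a multiple of an elliptic pencil, and $Y$ is fibered into curves of genus one over a surface of minimal degree. Otherwise, let $Z$ be the anticanonical model of $Y$. The last assertion of the proposition follows from Lemma~\ref{lemma:K3}(4), applied to a general member of $|V^A|$. Its proof does not need $-K_Z$ to be very ample.

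By \cite[Theorems~2.12 and~2.14]{PCS}, if $Z$ is not as in (II), then it is a double cover of a threefold of minimal degree, or a quartic, or a divisor in a fourfold of minimal degree. None of these $G$-invariant varieties of minimal degree has degree at least $3$ or is a quadric of rank $3$. Indeed, its ruling, or the net coming from the Veronese surface, would give a mobile system with $a<1$ in Lemma~\ref{lemma:mobile}. It remains to exclude the following three cases. In them $\dim V^A\leqslant2$, and $V^A=0$ in type (a) by Lemma~\ref{lemma:pencil}.

\emph{$Z$ is a double cover of $\PP^3$.} If $V=\rep4$, then $A\simeq\Alt_5$ and $|C|\leqslant2$. If $V=\rep3+\rep1$, then $G$ is of type (c), and $C$ is abelian with a cyclic subgroup of index at most $2$. So $G$ is standard.

\emph{$Z$ is a quartic, or a double cover of a quadric of rank at least $4$.} If $V$ is irreducible, then $C$ is generated by the covering involution, and $A\simeq\Alt_6$. This gives (E8).

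If $V=\rep3+\rep1+\rep1$, then $A\simeq\Kl$, and $Z$ is a quartic $f_4+g_4(u,v)=0$. If $g_4$ has a multiple root, then $Z$ has a $G$-fixed point, or an action of $\CC^*$ normalized by $G$. So we get (E2).

Let $V=\rep4+\rep1$, with $A$-invariant coordinate $u$. If $Z$ is a quartic, then $C$ is cyclic and central. If $Z$ covers a smooth quadric, then $|C|\leqslant4$. So $Z$ is given by
$$\sigma_2=0,\qquad w^2=\alpha u^4+\beta u\sigma_3+\gamma\sigma_4,$$
and $C$ is central and acts by scaling $u$ and $w$. We have $\alpha\neq0$, as there is no $G$-fixed point. If $\beta\neq0$, then $C$ is cyclic. So $\beta=0$, which gives (E5).

\emph{$Z$ is an intersection of a quadric and a cubic.} If $V$ has at most two constituents, then $G$ is of type (e). The representation $V$ is reducible, since $C\neq1$, and $\rep3+\rep3'$ has no cubic invariants. So $A\simeq\Alt_6$, and $Z$ is given by $\sigma_2+\lambda u^2=\sigma_3+\mu u^3=0$. Since $C\neq1$ and $Z$ is not a cone, exactly one of $\lambda$ and $\mu$ vanishes. This gives (E6) or (E7).

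Otherwise $V=\rep4+\rep1+\rep1$, and $Z$ is given by $\sigma_2+q(u,v)=\sigma_3+c(u,v)=0$. The group $C\subset\GL_2(\CC)$ preserves $q$ and $c$. If $q$ has rank $2$, then $C\subset\mathrm{O}_2(\CC)$ is M\"obius. If $q=u^2$, then $c$ involves $v^3$, as there is no $G$-fixed point. Then $C\subset\mumu_6$. If $q=0$, then $c$ has distinct roots by Lemma~\ref{lemma:invariant}, which gives (E4).
\end{proof}

\begin{lemma}\label{lemma:weights}
In case \textup{(II)}, let $K\subset C$ be a normal subgroup of $G$ that acts on $V$ as a sum of characters, exactly $w$ of which are distinct. If $w\leqslant2$, then $|K|\leqslant w$. If $w=3$, then $|K|\leqslant4$.
\end{lemma}

\begin{proof}
The group $K$ lies in the torus $\mathbb T=(\CC^*)^w/\CC^*$ that scales the weight spaces. Consider the differences of $\mathbb T$-weights of $\Sym^2V$ that are trivial on $K$. Their common kernel is normalized by $G$, and it preserves the space of quadrics through $Z$. So it is finite by Lemma~\ref{lemma:invariant}.

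In the standard basis, these differences have the form $2(e_i-e_j)$ or $\pm(2e_i-e_j-e_k)$, because $e_i-e_j$ is non-trivial on $K$. For $w=2$ the kernel has order $2$. For $w=3$, any two independent vectors of this form span a sublattice of index at most $4$.
\end{proof}

\subsection{A trace formula}

Suppose that $2H$ is Cartier. For an involution $t\in A$, let $F=F_t$ be the sum of the surfaces fixed pointwise by $t$. Put
$$D=\sum_tF_t.$$
This divisor is $G$-invariant, so it is numerically proportional to $H$.

A non-Gorenstein fixed point of $t$ is \emph{twisted} if the lifts of $t$ to the index-one cover have order $4$. Assume that all twisted points are of type $\frac12(1,1,1)$. Let $n_+$ and $n_-$ be the numbers of those at which the lifts are $\pm\operatorname{diag}(i,i,i)$ and $\pm\operatorname{diag}(i,i,-i)$, respectively.

\begin{lemma}\label{lemma:trace}
One has
$$\tr\big(t|H^0(2H)\big)=2+\tr(t|V)+n_+-n_-+2H^2\cdot F.$$
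If $X$ is Gorenstein, then $2+2\tr(t|V)=d-H^2\cdot F$, where $d$ is the total degree of the one-dimensional irreducible components of the fixed locus of $t$.
\end{lemma}

\begin{proof}
Let $f(m)$ be the Lefschetz number of $t$ on $\OOO_X(mH)$. For $m\geqslant0$ it is the trace on $H^0(mH)$. By \cite{BFQ}, it is a sum of contributions of the connected components of the fixed locus. Away from the twisted points, $t$ acts trivially on the fibers of $\OOO_X(2H)$ over this locus. Hence
$$f(m)=p_+(m)+(-1)^mp_-(m)+\varepsilon(m),$$
where $p_\pm$ are polynomials, and $\varepsilon$ is the contribution of the twisted points. Averaging over the two lifts at these points gives
$$\varepsilon(0)=\varepsilon(1)=\tfrac14(n_--n_+),\qquad \varepsilon(m+2)=-\varepsilon(m).$$

The quadratic term of $f$ comes from the general points of $F$, and it equals $\frac14(-1)^mm^2H^2\cdot F$. Serre duality gives $f(-1-m)=-f(m)$. Therefore
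$$p_+=\delta(2m+1),\qquad p_-=\tfrac14m(m+1)H^2\cdot F+\alpha$$
for some constants $\delta$ and $\alpha$. The first formula is the resulting value of $f(2)-f(1)-2f(0)$.

In the Gorenstein case, $p_+$ comes from the components along which $t$ acts trivially on $K_X$, so $2\delta=d/4$. The second formula is the resulting value of $2f(0)+2f(1)$.
\end{proof}

\section{Proof of the Technical Theorem: Gorenstein case}\label{section:Gorenstein}

Let $X$ be a Gorenstein Fano model. Then $\Pic(X)=\ZZ H$ by Lemma~\ref{lemma:prime}. Every $\QQ$-Cartier Weil divisor on $X$ is Cartier, so every $G$-invariant divisor is a multiple of $H$.

A non-empty base locus of $|H|$ is a point or a smooth rational curve \cite{Shin}. So $|H|$ is free by Lemma~\ref{lemma:invariant}, and $X=Z$ is as in Proposition~\ref{proposition:map}(II). By smoothing \cite{Namikawa}, either $H^3\leqslant18$ or $H^3=22$. In the latter case $X$ has at most one singular point \cite[Theorem~1.3]{P16}, so it is smooth. Then $G$ acts faithfully on the Hilbert scheme of conics, which is $\PP^2$ \cite{KPS}, and $C=1$. Thus
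$$7\leqslant\dim V\leqslant12,\qquad\dim V^A\leqslant2.$$

\begin{lemma}\label{lemma:three}
The space $V$ has at most three non-trivial constituents.
\end{lemma}

\begin{proof}
Otherwise $V$ is a sum of four three-dimensional constituents, and $H^3=18$. Then $\tr(t|V)=-4$, so $H^2\cdot F=6+d$ by Lemma~\ref{lemma:trace}. There are $15$ or $21$ involutions, and $D$ is a multiple of $H$, so $6$ divides $H^2\cdot F$.

Let $S$ be a general hyperplane section, and put $R_t=F_t|_S$. The four-dimensional space $V^t$ vanishes on $F_t$, so $h^0(S,H-R_t)\geqslant4$. On the other hand, a mobile system of degree at most $6$ on $S$ has square at most $2$ by the Hodge index theorem, and elliptic curves have degree at least $3$. So such a system has at most three independent sections. Therefore $H^2\cdot F=6$ and $d=0$.

If $F_t\cap F_{t'}$ contains a curve, then $\langle t,t'\rangle$ acts on its normal plane as a dihedral reflection group. Since $d=0$, the order $n$ of $tt'$ is odd. The number $e_n=R_t\cdot R_{t'}$ depends only on $n$. For $n=3$, these curves are irreducible components of the intersection of $X$ with a linear space $\PP^3$ fixed by $tt'$. As $X$ is cut out by quadrics, $e_3\leqslant4$. Put $x=R_t^2$. Then $x\leqslant2$ by the Hodge index theorem.

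For $A\simeq\Kl$ we have $D\sim7H$. So $42=x+8e_3$, which is impossible.

For $A\simeq\Alt_5$ we have $D\sim5H$, so
$$30=x+4e_3+8e_5.$$
The ample divisor $D$ is connected in codimension one, and two components that meet along a curve are conjugate under its dihedral stabilizer. So $A$ permutes the components transitively. Hence $F_t$ has at most two components, and $x\geqslant-4$. Thus $x=\pm2$.

Let $E$ be the sum of five of the divisors $F_t$. By the Hodge index theorem, $(E|_S)^2\leqslant50$. Equality would give $3E\sim5H$, since $\Cl(X)\to\Pic(S)$ is injective \cite{RS}. Then $H$ would be divisible by $3$. So the inequality is strict. Apply it to the five involutions of a subgroup $\Dih_5$, and to another orbit of its subgroup $\mumu_5$. We get
$$x+4e_5<10,\qquad x+2e_3+2e_5<10.$$
Eliminating $e_3$ gives $|4e_5-10|<-x\leqslant2$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:faithful}
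The group $C$ acts faithfully on every $G$-invariant surface $S\in|H|$.
\end{lemma}

\begin{proof}
A non-trivial kernel has two weights on $V$. So it is generated by an involution $h$, by Lemma~\ref{lemma:weights}. The isolated fixed point of $h$ in $\PP(V^\vee)$ is $G$-fixed, so it does not lie on $X$.

Hence $X'=X/\langle h\rangle$ is a terminal Gorenstein del Pezzo threefold of degree $H^3/2\geqslant4$. It has Picard rank one and invariant class group of rank one. It is not $\PP^3$, since $H$ is primitive. Its degree is not $4$, by the last paragraph of the proof of Lemma~\ref{lemma:prime}. So $X'$ is the smooth quintic del Pezzo threefold \cite{P13a}. Then $G=\Alt_5\times\mumu_2$ is standard.
\end{proof}

\begin{lemma}\label{lemma:small}
Let $\langle h\rangle\subset C$ be a normal subgroup of $G$ of order $p\in\{2,3\}$.
\begin{enumerate}
\item The group $G$ is not of type \textup{(e)}.
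\item If $\dim V^A=2$, then $h$ does not act on $V^A$ by a scalar.
\item If $p=2$, then the $(-1)$-eigenspace of $h$ in $V$ has dimension at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_j$ be the eigenspace with eigenvalue $e^{2\pi ij/p}$, and put $v_j=\dim V_j$. All $v_j$ are positive by Lemma~\ref{lemma:weights}, and $V_0$ is $G$-invariant.

A surface fixed pointwise by $h$ lies in the base locus of $|V_0|$. So there is no such surface, by Lemmas~\ref{lemma:members} and~\ref{lemma:faithful}. It follows that $V_0^A=0$. Indeed, otherwise $h$ would act symplectically, hence trivially, on a general member of $|V_0^A|$. In particular, $v_0\geqslant3$.

The element $h$ acts symplectically on the minimal resolution of a general $S\in|V_0|$. It has $8$ fixed points there if $p=2$, and $6$ if $p=3$. Let $a_j$ be the number of those that lie over $\PP(V_j^\vee)$. Then $a_0$ is the degree of the one-dimensional part $R$ of $X\cap\PP(V_0^\vee)$. If $1\leqslant a_0\leqslant3$, then $A$ acts faithfully on each component of $R$, so none of them is a line or an elliptic curve. Then $R$ is a $G$-invariant rational curve, contrary to Lemma~\ref{lemma:invariant}. Thus $a_0=0$ or $a_0\geqslant4$.

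\emph{The case $p=3$.} By Lemma~\ref{lemma:K3}(3), the vectors $(v_0-1,v_1,v_2)$ and $\frac13(a_0,a_1,a_2)$ differ by a multiple of $(1,1,1)$. Up to replacing $h$ by $h^{-1}$, the possibilities are:
$$
\begin{array}{c|cccc}
(a_0,a_1,a_2)&(0,0,6)&(0,3,3)&(4,1,1)&(6,0,0)\\ \hline
(v_0,v_1,v_2)&(k+1,k,k+2)&(k,k,k)&(k+2,k,k)&(k+3,k,k)
\end{array}
$$

In type (e) we have $v_0\geqslant5$. Since $\dim V^A\leqslant2$, this forces $A\simeq\Kl$ and $(v_0,v_1,v_2)=(6,3,3)$. Every component of the sextic curve $R$ is $A$-invariant, so it has genus at least $3$. Hence $R$ is irreducible. But $R$ spans $\PP^5$, since $V_0$ is $G$-irreducible. This is impossible.

If $\dim V^A=2$ and $V^A\subset V_j$, then $v_j=2$ or $v_j\geqslant5$, and the other two eigenspaces have no $A$-invariants. By the table, they have dimensions $3$ and $4$. So $G$ is of type (a), contrary to Lemma~\ref{lemma:pencil}.

\emph{The case $p=2$.} Now Lemma~\ref{lemma:K3}(3) gives $v_0-v_1=\frac12a_0-1$. Hence $v_1\leqslant6$ and $a_1\in\{0,2,4,8\}$. The set $\Lambda=X\cap\PP(V_1^\vee)$ is finite, because $h$ acts trivially on $K_X$ along a fixed curve. Since $S$ is general, $a_1$ is a sum of lengths of $A$-orbits in $\Lambda$, with multiplicities.

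Suppose that $a_1>0$. We claim that $\Lambda$ contains an $A$-fixed point. Otherwise $A\simeq\Kl$, and $\Lambda$ contains an orbit of length $8=a_1$. Then $v_0=3$ and $v_1=4$. But the only point of $\PP(V_1^\vee)$ fixed by $\mumu_7\rtimes\mumu_3$ is $A$-fixed. This proves the claim.

Let $P\in\Lambda$ be $A$-fixed. The threefold $X$ is cut out by quadrics and has no $G$-fixed points. So the $A$-fixed points of $\PP(V^\vee)$ form a line that meets $X$ in two reduced points. Hence $T_{X,P}$ has no invariant vectors. So it is irreducible, and $h$ acts on it as $-1$. The point $P$ is smooth, since otherwise $h$ would act trivially on the fiber of $K_X$.

Consider the quadratic terms of the sections in $V$ that vanish twice at $P$. They come from $V_1$, and they form a subrepresentation of $\Sym^2T_{X,P}^\vee$, which is $\rep1+\rep5$ or $\rep6$. As $V^A\subset V_1$ and $v_1\leqslant6$, this subrepresentation has dimension at most one. The quadrics through $X$ restrict on the embedded tangent space at $P$ to elements of this subrepresentation. So this tangent space meets $X$ in a quadric surface. The $G$-orbit of this surface has degree at most $4<H^3$, a contradiction.

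Thus $a_1=0$ and $v_0=v_1+3$, so $v_1\in\{2,3,4\}$. If $v_1=2$, then $V_0$ is irreducible, and $X$ is cut out by a net of $A$-invariant quadrics. The space of invariant quadrics has dimension $4$, so the net meets $\Sym^2V_1$ and contains a reducible quadric. This is absurd. Hence $V_1$ contains a three-dimensional $G$-invariant constituent. So $G$ is inner and $\dim V^A\leqslant1$.
\end{proof}

We can now exclude $X$. There are three cases.

\emph{Suppose that $\dim V^A=1$.} By Lemmas~\ref{lemma:faithful} and~\ref{lemma:K3}(2), the group $C$ is cyclic and central, and its order has no prime divisors other than $2$ and $3$. So $G$ is of type (e), contrary to Lemma~\ref{lemma:small}(1).

\emph{Suppose that $\dim V^A=2$.} Then $C\subset\GL(V^A)$ by Lemma~\ref{lemma:pencil}. The scalars in $C$ are central in $G$, and they act faithfully on a general $S\in|V^A|$. So they are trivial, by Lemmas~\ref{lemma:K3}(2) and~\ref{lemma:small}(2). Hence $C$ is M\"obius, and $G$ is of type (e).

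By Lemma~\ref{lemma:small}(1), the cyclic group $C$ has order at least $5$. By Lemma~\ref{lemma:weights}, it has at least four weights. So $V/V^A$ has two constituents. They have dimension $5$ for $\Alt_6$, and dimension $3$ for $\Kl$. An element of order $2$, respectively $4$, then has trace $3$ on $H^0(S,H)$. This contradicts Lemma~\ref{lemma:K3}(3).

\emph{Suppose that $V^A=0$.} By Lemma~\ref{lemma:three}, the sum $M$ of the multiplicity spaces of $V$ has dimension at most $3$. The group $C$ acts faithfully on $\PP(M)$, which excludes type (a). Lemmas~\ref{lemma:weights} and~\ref{lemma:small}(1) exclude type (e). By Lemmas~\ref{lemma:groups} and~\ref{lemma:weights}, we have $\dim M=3$, and $C$ is not abelian.

Let $M$ have a two-dimensional $C$-irreducible summand $M_2$. If $[C,C]\subset\SL(M_2)$ has even order, then its involution contradicts Lemma~\ref{lemma:small}(3). Otherwise the image of $C$ in $\PGL(M_2)$ is $\Dih_n$ with $n$ odd. The preimage of $\mumu_n$ has order at most $4$ by Lemma~\ref{lemma:weights}. So $C\simeq\Sg_3$, and $G$ is standard.

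Finally, let $M$ be $C$-irreducible. Suppose that $C$ contains a non-trivial abelian subgroup that is normal in $G$, and take a maximal one. It has three weights, which $C$ permutes transitively, and it is its own centralizer in $C$. By Lemma~\ref{lemma:weights} it is $\mumu_2^2$. So $C$ is $\Alt_4$ or $\Sg_4$, and $G$ is standard.

Otherwise $C$ is $\Alt_5$ or $\Kl$, by the classification of finite subgroups of $\GL_3(\CC)$. As $G$ acts on $\PP(M)$, we have $G=G'\times C$ with $G'\supset A$. In the first case $G$ is standard. In the second case $G'\times(\mumu_7\rtimes\mumu_3)$ is a smaller non-standard group.

Therefore no Fano model is Gorenstein.

\section{Proof of the Technical Theorem: non-Gorenstein case}\label{section:non-Gorenstein}

Let $X$ be a Fano model. For terminal singularities and the Riemann--Roch formula we refer to~\cite{Reid}.

\subsection{Non-Gorenstein points}

Let $P\in X$ be a point of index $r>1$. An extension of $G_P$ by $\mumu_r$ acts faithfully on the tangent space $T'\oplus T''$ of the index-one cover, and it preserves both summands. Here $T'$ is the three-dimensional part on which $\mumu_r$ acts by faithful characters, two of which are mutually inverse, and $\dim T''\leqslant1$.

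\begin{lemma}\label{lemma:local}
One has $r=2$. For some $k\geqslant1$ and some non-degenerate quadratic form $q$, the germ of $X$ at $P$ is equivariantly isomorphic to
$$\{q(x_1,x_2,x_3)+u^k=0\}\big/\tfrac12(1,1,1,0).$$
Either $A_P$ contains $\Alt_4$ or $\mumu_7\rtimes\mumu_3$, and its preimage acts irreducibly on $T'$; or $A\simeq\Alt_5$, $k=1$, and one of the following holds:
\begin{enumerate}
\item $A_P\simeq\Sg_3$, the group $G$ is of type \textup{(b)}, and $C$ is central, fixes $P$, and lifts to matrices $\operatorname{diag}(\alpha,\alpha,\gamma)$;
\item $A_P\simeq\Dih_5$, and the $G$-orbit of $P$ has length $12$;
\item $A_P\simeq\mumu_5$, and $G$ is of type \textup{(a)};
\item $A_P\simeq\mumu_2^2$, and its preimage is abelian.
\end{enumerate}
Moreover, $A_P\not\simeq\Alt_6$, and $k=1$ if $P$ is twisted for an involution of $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:MY}, the basket has at most $15$ points, so $[A:A_P]\leqslant15$. Also $r\leqslant3$ if the orbit of $P$ has at least $8$ points, and $P$ is of type $\frac12(1,1,1)$ if it has at least $10$.

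If a subgroup $\mumu_2^2\subset A_P$ centralizes $\mumu_r$, then its preimage is abelian. Indeed, $-1\in\mumu_r$ has determinant $-1$ on $T'$, so it is not a commutator. This applies to $\mumu_2^2\subset\Alt_4$. The preimage of $\mumu_7\subset\mumu_7\rtimes\mumu_3$ is abelian as well. In both cases an element of order $3$ cyclically permutes three distinct characters of this abelian group in $T'$. Two of them are mutually inverse on $\mumu_r$, so $r=2$.

For a non-quotient point of index $2$, the equation of the cover has a non-zero quadratic part on $T'$. It also contains a power of the coordinate $u$ on $T''$. If $T'$ is irreducible, the quadratic part is non-degenerate, and the equivariant Morse lemma gives the normal form.

The subgroup $\mumu_3^2\rtimes\mumu_4\subset\Alt_6$ cannot fix a point of index $2$, since it permutes the non-trivial characters of $\mumu_3^2$ in orbits of length $4$. So $A_P\not\simeq\Alt_6$, and the only remaining stabilizers are the four subgroups of $\Alt_5$ in the statement. For the same reason, an element of order $5$ is not conjugate to its square in $G_P$. So if $A\simeq\Alt_5$ and $5$ divides $|A_P|$, then $G_P\subset A\times C$. This gives (3).

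Let $A_P$ be $\Sg_3$ or $\Dih_5$. By \eqref{eq:MY}, either $P$ is a quotient singularity of index at most $4$, or $r=2$. A rotation in $A_P$ has a unique lift of the same order, with eigenvalues $\zeta,\zeta^{-1},1$ on $T'$. The lifts of $C_P$ commute with it, so they are diagonal. They commute with a lift of a reflection up to an element of $\mumu_r$. This element fixes $x_3$, so it is trivial. Hence the lifts of $C_P$ act on $T'$ as $\operatorname{diag}(\alpha,\alpha,\gamma)$.

It follows that $C_P$ is abelian of rank at most $2$. In the non-quotient case this holds because the equation contains a power of $u$ and one of $x_1x_2$ and $x_3^2$, so that $\alpha\gamma$ and the weight of $u$ determine an element of $C_P$. If $G\cdot P=A\cdot P$, then $C=C_P$. So $G$ is of type (b), and $A_P\simeq\Sg_3$. The subgroup $C$ is central, since it commutes with $G_P$ and $G=A\cdot G_P$. This gives (1) and (2).

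Finally, squaring defines a homomorphism $\mumu_2^2\to\mumu_2$ for every four-group in $A_P$. It is trivial if the four-group lies in a subgroup $\Alt_4\subset A_P$. So a twisted point with $k>1$ has $A_P\simeq\Sg_4$, and $k=2$ by \eqref{eq:MY}. But a lift of order $4$ would change the sign of $q$ and preserve $u^2$.
\end{proof}

The point $P$ contributes $k$ points of type $\frac12(1,1,1)$ to the basket. Let $N\leqslant15$ be their total number. Then
\begin{equation}\label{eq:RR}
\dim V=\tfrac12H^3+3-\tfrac N4,\qquad h^0(2H)=\tfrac52H^3+5-\tfrac N4,\qquad H^3\leqslant64-4N.
\end{equation}

Near $P$, sections of $mH$ are functions of parity $m$ in $x$. The \emph{order} of a section at $P$ is the largest $j$ such that it lies in the ideal $(x_1,x_2,x_3)^j$. Let $\nu$ be the valuation with $\nu(x_i)=k/2$ and $\nu(u)=1$. Its divisor is $\PP(T')$, and its discrepancy is $k/2$. By Lemma~\ref{lemma:alpha},
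\begin{equation}\label{eq:order}
\text{a $G$-invariant subsystem of $|mH|$ has order at most $3m$ at $P$.}
\end{equation}
Let $\mathcal L_P$ be the three-dimensional space of linear terms at $P$ of local sections of $H$. A section without linear terms has $\nu>k/2$. So Lemma~\ref{lemma:members}, applied to the kernel, shows that
\begin{equation}\label{eq:linear}
V\longrightarrow\bigoplus_{Q\in G\cdot P}\mathcal L_Q\quad\text{is injective.}
\end{equation}

\subsection{The case of a non-empty anticanonical system}

\begin{lemma}\label{lemma:no-invariants}
One has $V^A=0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:linear}, we have $\mathcal L_P^{A_P}\neq0$ at every non-Gorenstein point $P$. So $A\simeq\Alt_5$ and $k=1$. A general $S\in|V^A|$ is an $A$-invariant K3 surface with a node at each of these points. By Lemma~\ref{lemma:K3}(1), they form one $A$-orbit.

Hence $V^A$ embeds into $\mathcal L_P^{A_P}$, which has dimension at most $2$. By Lemma~\ref{lemma:pencil}, the group $G$ is of type (b). The case $A_P\simeq\mumu_2^2$ is impossible, because its preimage is abelian and non-cyclic, but acts faithfully and symplectically on the local cover of $S$. So we are in case (1) of Lemma~\ref{lemma:local}. Thus $N=10$, $\dim V^A=1$, and $C$ has at most two weights on $V$.

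If $V\neq V^A$, then $\dim V\geqslant5$. So we are in case (II), and $|C|\leqslant2$ by Lemma~\ref{lemma:weights}. Hence $\dim V=1$ and $H^3=1$. The pointwise stabilizer of $S$ is cyclic and central, so it is enough to show that $C$ acts trivially on $S$.

The line bundle $L=2H|_S$ is ample, with $L^2=4$. By Lemma~\ref{lemma:K3}(4), the group $A$ acts non-trivially on $H^0(L)$. Since $G$ is outer, $H^0(L)=\rep4$. So the map $S\dashrightarrow\PP^3$ is $C$-invariant. If it is not birational, then its image is a twisted cubic, or it is a morphism onto a quadric \cite{SD}. There is no invariant twisted cubic in this $\PP^3$, and the invariant quadric has no point fixed by $A_P\simeq\Sg_3$. Hence $C$ acts trivially on $S$.
\end{proof}

\begin{lemma}\label{lemma:elliptic}
Case \textup{(I)} of Proposition~\ref{proposition:map} does not occur.
\end{lemma}

\begin{proof}
Here $V$ is irreducible of dimension $3$ or $4$, so $C$ acts faithfully on the generic fiber. By Lemma~\ref{lemma:groups}(3), the group $G$ is not of type (a). By \eqref{eq:linear}, the divisor $\PP(T')$ is mapped onto an $A_P$-invariant linear subspace contained in the base.

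If the base is a quadric, then $G$ is of type (b), so $A_P$ is not cyclic. But points and lines on this quadric have cyclic stabilizers. So the base is $\PP^2$, the group $G$ is of type (c), and $\PP(T')$ is a rational section. We take it as the origin. Then $C_P$ is cyclic, of order dividing $4$ or $6$. If $A_P\neq A$, then $[C:C_P]\leqslant2$, because $N\leqslant15$. In this case $G$ is standard. So $A_P=A$.

The minimal Weierstrass model over $\PP^2$ is $A$-equivariant, and it restricts to a K3 surface over a general line. So its coefficients are invariants of degrees $8$ and $12$, and it has the form
$$y^2=x^3+\alpha f_4^2x+\beta f_4^3+\gamma f_6^2.$$
If $\gamma=0$, this is the quadratic twist of a constant curve by $f_4$, which gives (E1). So $\gamma\neq0$.

The non-trivial translations in $C$ are given by $A$-invariant torsion sections. Their coordinates are invariant forms of degrees $4$ and $6$. So $x=cf_4$ and $y=\pm\sqrt\gamma f_6$, where $c^3+\alpha c+\beta=0$. Hence the translations form a cyclic group of odd order at most $7$. If the linear parts of $C$ are $\pm1$, then $C$ is cyclic or dihedral. Otherwise $\alpha=0$. If $\beta\neq0$, there are fibers of Kodaira type II, so there is no torsion, and $C$ is cyclic. So the model is $y^2=x^3+\gamma f_6^2$, which is birational to (E3).
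\end{proof}

\begin{lemma}\label{lemma:big}
Case \textup{(II)} of Proposition~\ref{proposition:map} does not occur.
\end{lemma}

\begin{proof}
If $N\geqslant12$, then $\dim V\in\{7,8\}$ by \eqref{eq:RR}. So $V$ has at most two constituents, and $G$ is of type (e). Then $V$ is irreducible, and $C=1$. Thus $N\leqslant11$.

Let $P$ be a non-Gorenstein point with $A_P\neq A$. Then $A_P$ is a maximal subgroup of $A$. If $G\cdot P=A\cdot P$, then $C$ fixes $P$. It has at most two weights on $V$, by \eqref{eq:linear} and Lemma~\ref{lemma:local}, and only one if $A\not\simeq\Alt_5$. Otherwise $A\simeq\Alt_5$, and $G\cdot P$ consists of two $A$-orbits of length $5$. Then $C_P$ has index at most $2$ in $C$, and it has at most two weights. In both cases $G$ is standard by Lemma~\ref{lemma:weights}.

So $P$ is $A$-fixed, and $A$ lifts to the cover. We may assume that $\mathcal L_P=\rep3$. By \eqref{eq:linear} and the bound $\dim V\geqslant7$, there are two cases:
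\begin{itemize}
\item $G$ is inner, and $V=\rep3\otimes M$ with $\dim M\geqslant3$;
\item $G$ is outer, and $V=(\rep3\otimes M)\oplus(\rep3'\otimes M')$ with $\dim M=\dim M'\geqslant2$.
\end{itemize}
We use two facts that follow from the Molien series of $\Alt_5$ and $\Kl$. An invariant of odd degree in $x$ has degree at least $15$. In even degrees, a three-dimensional irreducible representation does not occur below degree $6$, and one of the two does not occur below degree $8$.

Regard $\rep3\otimes M$ as a matrix of sections with three rows, and let $\varrho$ be its generic rank. If $\varrho=3$, its maximal minors are $A$-invariant sections of $3H$. They have order at least $15$, contrary to \eqref{eq:order}.

If $\varrho\leqslant2$, the minors of size $\varrho$ span a subsystem of $|\varrho H|$ with mobile part $\mathcal N+\mathcal P$. Here $\mathcal N$ gives the map to $\PP^2$ defined by the span of the columns, and $\mathcal P$ gives the map to the Grassmannian defined by the span of the rows. The system $\mathcal N$ is mobile, and so is $\mathcal P$ if $\varrho<\dim M$.

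Let $G$ be inner. Then both systems are mobile and $G$-invariant. By Lemma~\ref{lemma:mobile}, we have $\varrho=2$, there is no fixed part, and $\nu(\mathcal N+\mathcal P)\leqslant k$. But the minors have order at least $6$, so $\nu(\mathcal N+\mathcal P)\geqslant3k$.

Let $G$ be outer, and define $\mathcal N'$ and $\mathcal P'$ in the same way from $\rep3'\otimes M'$. If $\varrho=2$, the products of minors of the two matrices span a $G$-invariant subsystem of $|4H|$. It has order at least $14$, contrary to \eqref{eq:order}. So $\varrho=1$. Applying Lemma~\ref{lemma:mobile} to $\mathcal N+\mathcal N'$ and to $\mathcal P+\mathcal P'$, we see that $(X,\mathcal N+\mathcal N')$ is canonical. Near $P$, the system $\mathcal N$ is given by three sections with independent linear terms, so $\nu(\mathcal N)=k/2$. The point $P$ is also a base point of $\mathcal N'$, because $A$ has no fixed points in $\PP^2$. Hence $\nu(\mathcal N+\mathcal N')>k/2$, a contradiction.
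\end{proof}

\subsection{End of the proof of the Technical Theorem}

We have shown that every Fano model is non-Gorenstein and has $V=0$. Put $W=H^0(2H)$. By \eqref{eq:RR},
$$N\in\{13,14,15\},\qquad 2H^3=N-12,\qquad\dim W=N-10.$$

\begin{lemma}\label{lemma:torsion}
A non-zero torsion class in $\Cl(X)$ is non-Cartier at exactly $8$ points of the basket. There is no $G$-invariant mobile system $\MM\equiv aH$ with $a<2$.
\end{lemma}

\begin{proof}
Let $\tau\neq0$ be a torsion class that is non-Cartier at $n$ points of the basket. Vanishing and Riemann--Roch give $0=\chi(\tau)=1-n/8$. They also give $h^0(H+\tau)=h^0(H)+n/8=1$.

Twice any $\QQ$-Cartier Weil divisor on $X$ is Cartier, and the singularities are isolated. So $2\MM^3=a^3(N-12)$ is an integer, and hence so is $a$. Thus $a<2$ implies $a=1$, which is impossible by the first paragraph.
\end{proof}

\begin{lemma}\label{lemma:W}
The group $A$ acts non-trivially on $W$.
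\end{lemma}

\begin{proof}
Suppose that it acts trivially, and consider the image of the map given by $|W|$. It is not a threefold, since $(2H)^3\leqslant12<|A|$. It is not a curve, since then $|W|$ would be composed with a pencil with $a\leqslant1$. So it is a surface of degree at least $N-12$, and a general fiber $R$ satisfies $2H\cdot R\leqslant4$.

Each component of $R$ is then $A$-invariant. A general section in $W$ cuts out a non-zero invariant divisor of degree at most $4$ on its normalization. But stabilizers of points on a smooth curve are cyclic, so orbits have length at least $12$.
\end{proof}

So $W$ has exactly one non-trivial constituent $U$, of dimension $3$, $4$ or $5$. For an involution $t\in A$ this gives $\tr(t|W)=N-14$. By Lemma~\ref{lemma:trace},
\begin{equation}\label{eq:final}
2H^2\cdot F=N-16+n_--n_+.
\end{equation}
In particular, $n_->0$. Let $P$ be a point counted by $n_-$. By Lemma~\ref{lemma:local} and its proof, $A_P$ is $\Sg_4$, $\Sg_3$, $\Dih_5$ or $\mumu_2^2$. We exclude these cases in three steps.

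\smallskip
\emph{Step 1: $A\simeq\Kl$.} Here $A_P\simeq\Sg_4$. The space $T'$ is the tensor product of the standard three-dimensional representation of $\Sg_4$ with a character of the preimage whose square is the sign. So the constant terms of sections of $2H$ transform by the sign. The quadratic terms transform by the symmetric square of the standard representation. Neither contains $U|_{\Sg_4}$, which is the standard representation twisted by the sign. Thus $|U|$ has order at least $4$ at $P$.

The system $|U|$ is mobile by Lemma~\ref{lemma:torsion}, and $(X,\frac12|U|)$ is not canonical. So the equivariant $(K+\frac12|U|)$-Minimal Model Program on a resolution ends with a Fano model that carries a mobile system with $a<2$. This contradicts Lemma~\ref{lemma:torsion} for that model.

\smallskip
\emph{Step 2: $A\simeq\Alt_5$, and $A_P$ is $\Sg_3$ or $\Dih_5$.} The $G$-orbit of $P$ has length $10$ or $12$. Since $N\geqslant13$, there are other non-Gorenstein points, and their stabilizers contain $\Alt_4$. At such a point an involution lifts to a reflection, so $F\neq0$. Moreover, $n_+=0$, and $n_-$ is $2$ or $4$, respectively.

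By \eqref{eq:final}, in the first case $N=15$ and $D\equiv5H$. In the second case $D\equiv15H$. The divisor $D$ misses the orbit of $P$, since twisted points are isolated fixed points. So the torsion class $D-5H$ or $D-15H$ is non-Cartier at ten or more points. This contradicts Lemma~\ref{lemma:torsion}.

\smallskip
\emph{Step 3: $(A,A_P)$ is $(\Alt_5,\mumu_2^2)$ or $(\Alt_6,\Sg_4)$.} Now $N=15$ and $H^3=\frac32$. The involution $t$ fixes three non-Gorenstein points, and exactly two of them are twisted. At the third point $P_t$ it lifts to a reflection. So \eqref{eq:final} gives $H^2\cdot F=\frac12$. The degree of every surface lies in $\frac12\ZZ$, so $F$ is irreducible. It has a node at $P_t$, and it contains no other non-Gorenstein point.

Let $\widehat F$ be the normalization of $F$. The Hodge index theorem gives $H\cdot F^2\leqslant\frac16$, so
\begin{equation}\label{eq:adjunction}
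H\cdot K_{\widehat F}\leqslant H\cdot F^2-\tfrac12<0.
\end{equation}
The divisor $H|_{\widehat F}$ is non-Cartier only at the node. So Riemann--Roch gives $\chi(H|_{\widehat F})=\chi(\OOO_{\widehat F})-\frac12H\cdot K_{\widehat F}$, and $H\cdot K_{\widehat F}$ is an even integer. Thus the ample Cartier divisor $L=2H|_{\widehat F}$ has $L^2=2$ and $L\cdot K_{\widehat F}\leqslant-4$.

On a resolution of $\widehat F$, with irregularity $q$, we have $0\leqslant h^0(K+L)=2-q+\frac12L\cdot K$. Hence $q=0$, $L\cdot K=-4$ and $h^0(L)\geqslant4$. By \cite{Fujita}, the surface $\widehat F$ is a quadric, hence a quadric cone. In particular, any two curves on $F$ meet.

We claim that $F_t\cap F_{t'}$ contains no curve if $t'$ does not commute with $t$. There is an element $c\in A$ commuting with $t$ such that $t$ lies in the commutator subgroup of $J=\langle t,t',ct'c^{-1}\rangle$. Indeed, if $tt'$ has order $3$ or $5$, then $\langle t,t'\rangle$ is a maximal subgroup of some $\Alt_5$. Any other involution $c$ of this $\Alt_5$ that commutes with $t$ gives $J=\Alt_5$. If $tt'$ has order $4$, then up to an automorphism of $\Alt_6$ we have $t=(12)(34)$ and $t'=(13)(56)$. Then $c=(12)(56)$ gives $J\simeq\Sg_4$, with $t\in\Alt_4$.

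Suppose that $F_t\cap F_{t'}$ contains a curve $R$. Then $R$ meets $c(R)$ at a $J$-fixed point $Q$. We have $Q\neq P_t$, because the involutions whose surfaces pass through $P_t$ commute with each other. So $Q$ is a Gorenstein point, and $t\in[J,J]$ acts trivially on the fiber of $K_X$ at $Q$. But $t$ acts on $K_X$ by $-1$ along $F\setminus\{P_t\}$. This proves the claim.

For a four-group $\{1,t,t',t''\}$, the Hodge index theorem gives $H\cdot(F_t+F_{t'}+F_{t''})^2\leqslant\frac32$. By symmetry,
$$H\cdot F_t\cdot(F_t+F_{t'}+F_{t''})\leqslant\tfrac12.$$
If $A\simeq\Alt_5$, then $D\equiv5H$, and the claim gives $\frac52=H\cdot F\cdot D\leqslant\frac12$. If $A\simeq\Alt_6$, then $D\equiv15H$, and $t$ lies in two four-groups. By \eqref{eq:adjunction} we have $H\cdot F^2\geqslant-\frac32$, so
$$\tfrac{15}2=H\cdot F\cdot D\leqslant1-H\cdot F^2\leqslant\tfrac52.$$
Both inequalities are false. This completes the proof of the Technical Theorem.

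\section{Proof of the Rationality Theorem}\label{section:rationality}

The threefolds (E2) are irrational by \cite{IM}. The threefold (E3) is a quasi-smooth member of one of the $95$ families, so it is irrational by \cite{CP}. The threefold (E8) is irrational by \cite{PS}; see also \cite{CKS}.

For the others we follow Beauville's use of the group action on the intermediate Jacobian \cite{Beauville}. Suppose that a smooth model $\widetilde X$ is rational. By \cite{CG}, its intermediate Jacobian is a product of Jacobians of curves. This decomposition is unique, so automorphisms permute the factors. By the Torelli theorem, the automorphism group of the Jacobian of a curve $R$ of genus at least $2$ is $\Aut(R)$ or $\Aut(R)\times\{\pm1\}$. A non-trivial automorphism of $R$ with $n$ fixed points has trace $2-n$ on $H^1(R)$. Integral cohomology is taken modulo torsion.

\subsection{The threefolds (E1)}

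These threefolds are studied in \cite{Abban,Okada,Krylov}, where irrationality is proved for many of them. We need every curve $\Gamma$, so we give a direct argument. Let $g\geqslant1$ be the genus of $\Gamma$, and put $A=\Kl$. Let $\widetilde X$ be the quotient of the blow-up of $S_K\times\Gamma$ along the $2g+2$ fixed curves. Then
$$H^3(\widetilde X,\QQ)=\big(E_7\otimes H^1(\Gamma,\QQ)\big)\oplus H^1(\{f_4=0\},\QQ)^{2g+2}.$$
The first summand is a multiple of $\rep7$, and the second is a multiple of $\rep3+\rep3'$. Let $\Lambda$ be the intersection of the first summand with $H^3(\widetilde X,\ZZ)$. It has rank $14g$, and the intersection form on it is, up to sign, half of the tensor product form.

\emph{The form on $\Lambda/2\Lambda$ has rank at most $2g$.} To see this, vary the smooth quartic form and the curve $\Gamma$ independently. The lattice $\Lambda$ is preserved by the monodromy. The Dehn twists along a chain of $2g$ circles generate the ring $\operatorname{End}H^1(\Gamma,\ZZ)$. So $\Lambda=L\otimes H^1(\Gamma,\ZZ)$ for a lattice $L\subset E_7\otimes\QQ$.

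The lattice $L$ is preserved by the Weyl group, so $cE_7\subset L\subset cE_7^*$ for some $c\in\QQ$. Integrality of the form gives $c^2/2\in\ZZ$, so $c$ is an even integer. Hence $cE_7\otimes H^1(\Gamma,\ZZ)$ pairs evenly with $\Lambda$. Since $[E_7^*:E_7]=2$, the bound follows.

\emph{If $\widetilde X$ is rational, this rank is at least $8g$.} A non-trivial $A$-orbit of factors gives a representation induced from $\Sg_4$ or from $\mumu_7\rtimes\mumu_3$. It does not contain $\rep1$, $\rep6$ or $\rep8$. By Frobenius reciprocity, it is induced from a multiple of the sign of $\Sg_4$, so it is a multiple of $\rep7$. Such an orbit contributes a unimodular summand to $\Lambda$.

Let $R$ be a curve whose Jacobian is an $A$-invariant factor, with $H^1(R)=a\cdot\rep7+b\cdot(\rep3+\rep3')$ and $a>0$. The number $a$ is even. The traces of elements of order $3$ and $4$ give $a\leqslant2$ and $2b-a\leqslant2$. An element of order $7$ has $b+2$ fixed points. This number is divisible by $3$, because stabilizers are cyclic. So $a=2$ and $b=1$.

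This factor therefore contributes a primitive sublattice of rank $14$ in a unimodular lattice of rank $20$. Modulo $2$, its form has rank at least $14-6=8$. Summing over all factors, we get rank at least $8g$, a contradiction.

\subsection{The threefolds (E4), (E6) and (E7)}

Let $A$ be $\Alt_5$ for (E4), and $\Alt_6$ for the other two. For a smooth $A$-invariant intersection of a quadric and a cubic, $H^3$ is the sum of two copies of $\Sym^2V/\CC$; see \cite{Beauville} or \cite[Section~5.2]{Fuentes}. Our threefolds are at worst nodal, and they have $A$-invariant smoothings. Let $\widetilde X$ be the blow-up of the nodes. Then $H^3(\widetilde X)=\Delta^\perp/\Delta$, where $\Delta$ is the span of the vanishing cycles. We write $m_\rho$ for the multiplicity of $\rho$ in $H^3(\widetilde X,\CC)$.

\smallskip
\emph{The threefold \textup{(E4)}.} Here $\Sym^2V/\CC=3\cdot\rep1+3\cdot\rep4+\rep5$. There are three nodes, and all are $A$-fixed. Their vanishing cycles are non-zero. Indeed, they are Lefschetz vanishing cycles for quadric sections of a smooth cubic fourfold, and all such cycles are conjugate. So $m_{\rep4}=6$ and $m_{\rep1}\leqslant4$, and there are no three-dimensional constituents.

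A non-trivial $A$-orbit of factors gives a representation induced from $\Alt_4$, $\Dih_5$ or $\Sg_3$. By Frobenius reciprocity, it is a sum of copies of $\rep1+\rep4$, $\rep5$, $\rep1+\rep5$ and $\rep1+\rep4+\rep5$. Since $m_{\rep4}>m_{\rep1}$, some factor is the Jacobian of a curve $R$ on which $A$ acts faithfully.

Let $h$ multiply $u$ by a primitive cube root of unity. Then $\widetilde X/\langle h\rangle$ is the blow-up of a quadric cone at its vertex, so $h$ has no invariants in $H^3(\widetilde X)$. Hence $h$ preserves our factor, and $R/\langle h\rangle\simeq\PP^1$. The branch locus is $A$-invariant and has at most $22$ points. So it misses the orbit of length $30$, which consists of the fixed points of the involutions of $A$. Then an involution has $6$ fixed points on $R$, and its trace on $H^1(R)$ is $-4$. But its traces on $\rep1$, $\rep4$ and $\rep5$ are non-negative.

\smallskip
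\emph{The threefolds \textup{(E6)} and \textup{(E7)}.} Here $\Sym^2V/\CC=\rep1+2\cdot\rep5+\rep9$. We first show that rationality implies $m_{\rep5}\leqslant m_{\rep1}$. An involution has trace $1$ on each of $\rep1$, $\rep5$ and $\rep9$. So an invariant factor with a non-trivial action would have genus $5$ or $9$. This is impossible, since $\Alt_6$ acts faithfully on no curve of genus less than $10$ \cite[Lemma~2.1]{Fuentes}.

Every non-trivial irreducible representation of a maximal subgroup of $\Alt_6$ occurs in the restriction of $\rep5'$, $\rep8$ or $\rep{10}$. So a non-trivial orbit of factors gives a sum of primitive permutation representations. Each of them contains $\rep1$ once and $\rep5$ at most once. This proves that $m_{\rep5}\leqslant m_{\rep1}$.

The threefold (E6) is smooth, so $m_{\rep5}=4$ and $m_{\rep1}=2$. The threefold $X$ in (E7) has $20$ nodes, with stabilizer $\mumu_3^2\rtimes\mumu_2$. The space $\Delta$ is a quotient of the representation induced by the action on the orientation of a vanishing sphere. This representation is $2\cdot\rep{10}$ or $\rep1+\rep5+\rep5'+\rep9$. In the first case $\Delta=0$, and we conclude as for (E6).

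In the second case, the kernel of the map onto $\Delta$ is $(\Cl(X)/\Pic(X))\otimes\CC$. It has no invariants. Indeed, $\Cl(X)^A\otimes\QQ$ embeds into $\Pic(S)^A\otimes\QQ$ for the smooth K3 surface $S=\{u=0\}$, and $\Pic(S)^{\Alt_6}$ has rank one \cite[Lemma~2.3]{Fuentes}. So $m_{\rep1}=0$ and $m_{\rep5}\geqslant2$. Thus both threefolds are irrational.

\subsection{The threefold (E5)}

The blow-up $\widetilde X$ of the two nodes is the fibration $w^2=u^4+\sigma_4z^4$ over the quadric surface $\sigma_2=0$. The curve $\Gamma=\{\sigma_2=\sigma_4=0\}$ is smooth of bidegree $(4,4)$, and $H^0(K_\Gamma)=\rep4+\rep5$. Let $h$ multiply $u$ by $i$, and put $\iota=h^2$. The automorphism $h$ commutes with $\Sg_5$.

The quotient $\widetilde X/\langle\iota\rangle$ is the conic bundle $w^2-v^2=\sigma_4y^2$. It is the blow-up of a $\PP^1$-bundle along a copy of $\Gamma$. So $H^3(\widetilde X,\QQ)^\iota=H^1(\Gamma,\QQ)$, with the intersection form doubled. The automorphism $h$ swaps the components of the singular conics, so it acts on this space as $-1$. In particular, $h$ has no invariants in $H^3(\widetilde X)$.

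Now vary $\Gamma$ among all smooth curves of bidegree $(4,4)$. The vanishing cycles form one orbit and span $H^1(\Gamma,\ZZ)$, so the monodromy is irreducible modulo every prime. Hence $H^3(\widetilde X,\ZZ)^\iota=cH^1(\Gamma,\ZZ)$ for some $c\in\QQ$. This lattice is not unimodular, because $2c^2\neq1$.

Suppose that $\widetilde X$ is rational. Since $h$ has no invariants, $\iota$ preserves every factor, and it acts as $-1$ on the factors moved by $h$. As the invariant lattice is not unimodular, there is an $h$-invariant factor $\operatorname{Jac}(R)$ on which $\iota$ has both eigenvalues.

The $\iota$-invariant part of its $\Sg_5$-orbit gives an induced representation inside $H^0(K_\Gamma)$. A non-zero representation of dimension at most $9$ induced from a proper subgroup of $\Sg_5$ has either $\Alt_5$-invariants, or a three-dimensional constituent, or a repeated constituent. So $\operatorname{Jac}(R)$ is $\Sg_5$-invariant.

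One of $\pm h$ is induced by an automorphism $h'$ of $R$ of order $4$. The curve $R/\langle h'^2\rangle$ has genus at least $4$, so $h'$ acts non-trivially on its Jacobian. Hence $h'$ induces $h$, and $R/\langle h'\rangle\simeq\PP^1$. By the Torelli theorem, $\Sg_5$ acts faithfully on $R$ and commutes with $h'$. So it acts faithfully on $\PP^1$, which is impossible. This completes the proof of the Rationality Theorem.

\end{document}
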